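\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathrm{s}\mathcal P}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Quot}{Quot}
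\DeclareMathOperator{\Ind}{Ind}

\title[Functorial factorizations for proper classes]
{Functorial factorizations for proper classes of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chorny and Rosick\'y showed that, in a class-locally presentable category, a
cone-coreflective class of morphisms with $\lambda$-presentable domains
generates a weak factorization system. Their factorization is not functorial.
We prove that a functorial one exists whenever the category is well-powered.
The reason is that solution sets can always be chosen functorially in a
bicomplete category whose objects have only sets of subobjects and quotients.
For small presheaves, well-poweredness is also necessary. We determine exactly
when the Chorny--Dwyer model category of small functors has functorial
factorizations. For small functors from spaces to spaces, there is not even a
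cofibrant replacement functor.
\end{abstract}

\maketitle

\section{Introduction}

We work in G\"odel--Bernays set theory with global choice. Categories are
locally small. A class $\C$ of objects of $\K$ is \emph{cone-coreflective} if,
for every object $X$, there is a set $\C_X\subseteq\C$ (a \emph{solution set})
such that every morphism from an object of $\C$ to $X$ factors through an
object of $\C_X$. A class of morphisms is cone-coreflective if it is so in the
arrow category $\K^\to$. A category is \emph{class-locally
$\lambda$-presentable} if it is bicomplete and every object is a small
$\lambda$-filtered colimit of $\lambda$-presentable objects. Throughout,
$\lambda$ is an infinite regular cardinal.

For a class $\C$ of morphisms, $\C^\square$ is the class of morphisms with the
right lifting property with respect to $\C$. A morphism is
\emph{$\C$-cellular} if it is a transfinite composite of pushouts of members of
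$\C$, and $\cof(\C)$ is the class of retracts of such morphisms.

\subsection*{Previous results}
The basic existence theorem of Chorny and Rosick\'y \cite[Theorem 4.3]{CR1},
which builds on \cite{DF,Ch}, is the following.

\begin{quote}\em
If $\K$ is class-locally presentable and $\C$ is a cone-coreflective class of
morphisms with $\lambda$-presentable domains, then $(\cof(\C),\C^\square)$ is a
weak factorization system.
\end{quote}

Of their factorization they write that ``we cannot expect that it is
functorial''. They obtain functoriality only on one small or accessible
subcategory at a time \cite[Remark 4.2(3),(4)]{CR1}.

The known constructions of functorial factorizations need additional input.
The functorial version of Chorny's small object argument
\cite[Theorem 1.1]{Ch} \emph{assumes} a functorial form of the solution set
condition. Christensen and Hovey \cite[Theorem 2.2(B)]{CH} make a similar
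assumption. Garner's argument \cite{Ga} starts from a small category of
generators, and Barthel and Riehl \cite{BR} start from an algebraic description
of the right class. Barnea and Schlank \cite{BS} lift functorial factorizations
from a category to its pro-category, which settles the case of strict model
structures.

For the motivating example of \cite{CR1}, the category of small functors, the
factorizations constructed in \cite{CD,BCR} are not functorial. These papers
do not decide whether functorial ones exist.

\subsection*{New results}
Call a category \emph{tame} if it is bicomplete and has an orthogonal
factorization system $(\E,\M)$ such that
\begin{itemize}
\item $\E$ consists of epimorphisms and $\M$ of monomorphisms, and
\item every object has only a set of $\E$-quotients and a set of
$\M$-subobjects.
\end{itemize}
Every well-powered class-locally presentable category is tame
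(Lemma~\ref{tame}). So are the category of topological spaces and all
well-powered bicomplete abelian categories.

An object $A$ is \emph{$\lambda$-small relative to} a class $\cL$ if, for
every continuous chain $(X_i)_{i<\lambda}$ with all $X_i\to X_{i+1}$ in $\cL$,
every morphism from $A$ to the colimit factors through some $X_i$. A
$\lambda$-presentable object is $\lambda$-small relative to any class.

\begin{main}\label{A}
Let $\K$ be a tame category, for instance a well-powered class-locally
presentable category. Let $\C$ be a cone-coreflective class of morphisms whose
domains are $\lambda$-small relative to $\cof(\C)$. Then
$(\cof(\C),\C^\square)$ is a weak factorization system with a
\textbf{functorial} factorization, whose left factors are $\C$-cellular.
\end{main}

In particular, every class-cofibrantly or class-fibrantly generated model
structure on a tame category has functorial factorizations
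(Corollary~\ref{model}). The main step is to show that the functoriality
assumption of \cite{Ch,CH} holds automatically. This step needs no smallness
hypothesis.

\begin{main}\label{B}
Let $\C$ be a cone-coreflective class of objects of a tame category $\K$. Then
there are a functor $S\colon\K\to\K$ and a natural transformation
$\eps\colon S\to\Id$ such that every $SX$ is a small coproduct of objects of
$\C$, and every morphism from an object of $\C$ to $X$ factors through
$\eps_X$.
\end{main}

Well-poweredness cannot be dropped from Theorem~\ref{A}. For a large class of
categories, including all complete categories of small presheaves, it is the
exact condition. Here \emph{projective} means projective with respect to
regular epimorphisms.

\begin{main}\label{C}
Let $\K$ be a class-locally presentable category in which all monomorphisms are
regular and every object is a regular quotient of a projective object. The
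following are equivalent.
\begin{enumerate}
\item $\K$ is well-powered.
\item Every weak factorization system on $\K$ given by
\cite[Theorem 4.3]{CR1} has a functorial factorization.
\item There are a functor $Q\colon\K\to\K$ with projective values and a natural
transformation $Q\to\Id$ whose components are epimorphisms.
\end{enumerate}
\end{main}

For a complete simplicial category $\A$ with underlying category $\A_0$, let
$\sP(\A)$ be the category of small simplicial functors $\A^\op\to\sSet$. It
carries the projective model structure of Chorny and Dwyer
\cite[Theorem 3.1]{CD}, with objectwise weak equivalences and fibrations. Call
a category \emph{weakly well-powered} if, for every object $b$, there is only a
set of morphisms with codomain $b$ up to the relation ``each factors through
the other''.

\begin{main}\label{D}
The projective model structure on $\sP(\A)$ has functorial factorizations if
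and only if $\A_0$ is weakly well-powered.

For $\A=\sSet^\op$ and for $\A=\sSet$, there is no endofunctor $Q$ of $\sP(\A)$
with cofibrant values that admits a natural weak equivalence $Q\to\Id$.
\end{main}

Section~\ref{apps} gives applications to abelian categories, condensed abelian
groups and pro-spaces. Section~\ref{bdd} answers the question in
\cite[Remark 4.8(4)]{CR1}, which was settled there only for functorial
factorizations. Our functors depend on choices, and we do not claim that they
are accessible, additive or enriched.

\section{Tame categories}

The opposite of a tame category is tame. If $\K$ is tame, then so is $\K^\to$,
with the componentwise factorization system: a subobject or quotient of an arrow
is determined by its two components.

\begin{lemma}\label{tame}
A well-powered class-locally $\lambda$-presentable category is tame.
\end{lemma}

\begin{proof}
A complete well-powered category has (strong epi, mono) factorizations
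\cite[4.4.3]{Bo}. It remains to show that each object $X$ has only a set of
strong quotients.

Let $f\colon X\to Y$ be a strong epimorphism. We define factorizations
$X\xrightarrow{p_i}X_i\xrightarrow{f_i}Y$ of $f$ for $i\le\lambda$. Put
$p_0=\id$, let $X_i\to X_{i+1}$ be the coequalizer of the kernel pair of $f_i$,
and take colimits at limit ordinals. Every $p_i$ is an epimorphism.

Suppose that $A$ is $\lambda$-presentable and $u,v\colon A\to X_\lambda$
satisfy $f_\lambda u=f_\lambda v$. Then $u,v$ lift to $u',v'\colon A\to X_i$
for some $i<\lambda$. Since $f_iu'=f_iv'$, these lifts become equal in
$X_{i+1}$, so $u=v$. Every object is a colimit of $\lambda$-presentable ones,
so $f_\lambda$ is monic. As $f$ is a strong epimorphism, $f_\lambda$ is
invertible.

The quotient $p_{i+1}$ of $X$ is determined by $p_i$ and a subobject of
$X_i\times X_i$. For limit $i$, the quotient $p_i$ is determined by the
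quotients $p_j$ with $j<i$. By induction on $i\le\lambda$, only a set of
quotients $p_i$ occurs as $f$ varies. The case $i=\lambda$ is the claim.
\end{proof}

\section{Functorial solution sets: proof of Theorem B}

The idea is to factor each morphism $x\colon c\to X$ with $c\in\C$ through an
object $D(x)\in\C$, naturally in $X$, in such a way that $D(x)$ lies in a set
depending only on the image of $x$. The morphisms $x$ into a given $X$ may form
a proper class, but they will then behave in only a set of different ways.

Let $\Quot(Z)$ be the set of $\E$-quotients of an object $Z$. Choose a
representative $e_q\colon Z\to Z_q$ of each $q\in\Quot(Z)$. Write $t\le q$ if
$e_t=\pi_{qt}e_q$ for some $\pi_{qt}\colon Z_q\to Z_t$. This morphism is unique
and lies in $\E$, and $\le$ is a partial order. The set $\{t: t\le q\}$ embeds
in $\Quot(Z_q)$.

\subsection*{Step 1: size bounds}
Let $(V_\alpha)$ be the cumulative hierarchy of sets. Let $\K_\alpha$ be the
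class of objects $Z$ admitting an $\E$-morphism $W\to Z$ from an object
$W\in V_\alpha$. These classes increase with $\alpha$ and exhaust $\K$. Each
has only a set of isomorphism classes. Let $\rho(Z)$ be the least $\alpha$ with
$Z\in\K_\alpha$. If there is an $\E$-morphism $Z\to Z'$, then
$\rho(Z')\le\rho(Z)$. In particular, $\rho$ is invariant under isomorphism.

For an object $M$, put $\sigma(M)=\C\cap V_\beta$, where $\beta$ is least such
that $\C\cap V_\beta$ is a solution set for $M$. This depends only on the
isomorphism class of $M$.

For each $\alpha$, choose an infinite regular cardinal $\kappa_\alpha$ with
$|\Quot(Z)|<\kappa_\alpha$ for all $Z\in\K_\alpha$. Then choose a set
$B_\alpha\subseteq\C$ with the following property:
\begin{quote}
$(*)$ If $M$ is a limit of a diagram with fewer than $\kappa_\alpha$ arrows
whose objects lie in $B_\alpha\cup\K_\alpha$, then
$\sigma(M)\subseteq B_\alpha$.
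\end{quote}
Such a set exists. Indeed, for any set $B\subseteq\C$, the diagrams of this
size with objects in $B\cup\K_\alpha$ have only a set of limits $M$ up to
isomorphism. So adjoining all the corresponding $\sigma(M)$ to $B$ gives a set.
Start from the empty set and iterate this operation $\kappa_\alpha$ times,
taking unions at limit ordinals. The result satisfies $(*)$ because
$\kappa_\alpha$ is regular.

\subsection*{Step 2: factoring all quotients of one object coherently}

\begin{lemma}\label{key}
Let $c\in\C$, with quotients $e_q\colon c\to Z_q$ for $q\in\Quot(c)$. There are
objects $D_q\in\C$, morphisms
$c\xrightarrow{\eta_q}D_q\xrightarrow{\delta_q}Z_q$, and morphisms
$d_{qt}\colon D_q\to D_t$ for $t\le q$, such that for all $s\le t\le q$
\begin{gather}
d_{qq}=\id,\qquad d_{ts}d_{qt}=d_{qs},\label{fun}\\
\delta_q\eta_q=e_q,\qquad d_{qt}\eta_q=\eta_t,\qquad
\delta_td_{qt}=\pi_{qt}\delta_q,\label{nat}\\
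D_q\in B_{\rho(Z_q)}.\label{bound}
\end{gather}
\end{lemma}

The point is that the bound \eqref{bound} is independent of $c$. We cannot use
the usual induction with matching objects directly, since $\Quot(c)$ need not
be well-founded. Instead we group its elements by the first element above them
in a well-ordering. This device is familiar from the $\mu$-strategy of Hardin
and Taylor \cite{HT}.

\begin{proof}
Choose a well-ordering $\prec$ of $\Quot(c)$ such that $\rho(Z_q)<\rho(Z_p)$
implies $q\prec p$. Let $\hat q$ be the $\prec$-least element of
$\{p: p\ge q\}$. Then $\hat q\preceq q$, and
\begin{equation}\label{hat}
q\le\hat q,\qquad \rho(Z_{\hat q})\le\rho(Z_q),\qquad
t\le q\ \Longrightarrow\ \hat t\preceq\hat q .
\end{equation}
We proceed by recursion on $p$ along $\prec$. At stage $p$ we define $D_q$,
$\eta_q$, $\delta_q$ and all $d_{qt}$ for those $q$ with $\hat q=p$.

Suppose that the data have been defined, subject to \eqref{fun} and
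\eqref{nat}, on $\{t:\hat t\prec p\}$. This set is downward closed for $\le$ by
\eqref{hat}. Put
\[
T_p=\{t: t\le p,\ \hat t\prec p\}.
\]
Consider the diagram formed by the objects $D_t$ for $t\in T_p$, the objects
$Z_t$ for $t\in T_p\cup\{p\}$, and the morphisms $d$, $\delta$, $\pi$ between
them. Let $M_p$ be its limit. The projections $u\colon M_p\to Z_p$ and
$v_t\colon M_p\to D_t$ satisfy
\begin{equation}\label{cone}
d_{ts}v_t=v_s,\qquad \delta_tv_t=\pi_{pt}u\qquad(s\le t\text{ in }T_p).
\end{equation}
By \eqref{nat}, the morphisms $\eta_t$ and $e_t$ form a cone on this diagram.
Factor the induced morphism $c\to M_p$ as
\[
c\xrightarrow{\ \eta\ }c'\xrightarrow{\ w\ }M_p
\qquad\text{with }c'\in\sigma(M_p).
\]
Thus $uw\eta=e_p$ and $v_tw\eta=\eta_t$. For every $q$ with $\hat q=p$ and every
$t\le q$, define
\[
D_q=c',\qquad \eta_q=\eta,\qquad \delta_q=\pi_{pq}uw,\qquad
d_{qt}=\begin{cases}\id_{c'}&\text{if }\hat t=p,\\
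v_tw&\text{if }\hat t\prec p.\end{cases}
\]
By \eqref{hat}, the two cases are exhaustive, and $t\in T_p$ in the second.

We check \eqref{fun}. If $\hat t=p$, then $d_{qt}=\id$ and $d_{ts}=d_{qs}$ by
definition. If $\hat t\prec p$, then also $\hat s\prec p$, and
$d_{ts}v_tw=v_sw$ by \eqref{cone}.

We check \eqref{nat}. First, $\delta_q\eta_q=\pi_{pq}e_p=e_q$. If $\hat t=p$,
then $\eta_t=\eta_q$ and $\delta_t=\pi_{pt}uw=\pi_{qt}\delta_q$. If
$\hat t\prec p$, then $d_{qt}\eta_q=v_tw\eta=\eta_t$ and
$\delta_td_{qt}=\delta_tv_tw=\pi_{pt}uw=\pi_{qt}\delta_q$. This completes the
recursion.

To prove \eqref{bound}, fix $\alpha$. We show by induction on $\hat q$ that
$\rho(Z_q)\le\alpha$ implies $D_q\in B_\alpha$. Put $p=\hat q$. By \eqref{hat},
$Z_p\in\K_\alpha$. Hence $|T_p|<\kappa_\alpha$, and $Z_t\in\K_\alpha$ for all
$t\in T_p$. The induction hypothesis gives $D_t\in B_\alpha$ for all $t\in T_p$.
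So $(*)$ applies to $M_p$, and $D_q\in\sigma(M_p)\subseteq B_\alpha$.
\end{proof}

Using global choice, fix such data for every $c\in\C$.

\subsection*{Step 3: natural factorizations of elements}
An \emph{element} of $X$ is a morphism $x\colon c\to X$ with $c\in\C$. It can
be written uniquely as $x=m_xe_{q(x)}$ with $q(x)\in\Quot(c)$ and $m_x\in\M$.
Using the data chosen for $c$, put
\[
D(x)=D_{q(x)},\qquad \eps_x=m_x\delta_{q(x)}\colon D(x)\to X .
\]
Then $x=\eps_x\eta_{q(x)}$, so $x$ factors through $\eps_x$.

Let $f\colon X\to Y$. The diagonal fill-in gives $q(fx)\le q(x)$ and
$m_{fx}\pi_{q(x),q(fx)}=fm_x$. Put
\[
[f]_x=d_{q(x),q(fx)}\colon D(x)\to D(fx).
\]
These data have the following properties.
\begin{enumerate}
\item[(a)] $[\id]_x=\id$, \ $[gf]_x=[g]_{fx}[f]_x$, \ and \
$\eps_{fx}[f]_x=f\eps_x$.
\item[(b)] If $n\colon X\to Y$ is in $\M$, then $D(nx)=D(x)$, \
$\eps_{nx}=n\eps_x$, \ and \ $[n]_x=\id$.
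\item[(c)] If $x\colon c\to X$ is in $\E$, then $D(x)\in B_{\rho(X)}$.
\end{enumerate}
Here (a) follows from \eqref{fun} and \eqref{nat}. Property (b) holds because
$q(nx)=q(x)$ and $m_{nx}=nm_x$. Property (c) follows from \eqref{bound}, since
$m_x$ is then invertible.

\subsection*{Step 4: there is only a set of behaviours}
Let $x,x'$ be elements of $X$, possibly with different domains. Write
$x\sim x'$ if
\[
D(fx)=D(fx'),\qquad \eps_{fx}=\eps_{fx'},\qquad [g]_{fx}=[g]_{fx'}
\]
for all $X\xrightarrow{f}Y\xrightarrow{g}W$. This is an equivalence relation,
and $x\sim x'$ implies $fx\sim fx'$.

\begin{lemma}
For each $X$ there is only a set of $\sim$-classes of elements of $X$.
\end{lemma}

\begin{proof}
Fix a set of representatives $m\colon Z\to X$ of the $\M$-subobjects of $X$.
Every element has a unique expression $x=me$, with $m$ one of these
representatives and $e\in\E$. Now let $e_r\colon Z\to Z_r$ denote the quotients
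of $Z$. Define the \emph{type} of $x$ to consist of $m$ together with the
families
\[
D(e_re),\qquad \eps_{e_re}\colon D(e_re)\to Z_r,\qquad
[\pi_{rs}]_{e_re}\colon D(e_re)\to D(e_se),
\]
indexed by $s\le r$ in $\Quot(Z)$. By (c), $D(e_re)$ lies in the set
$B_{\rho(Z_r)}$. Since $\K$ is locally small, there is only a set of types. It
suffices to show that the type of $x$ determines $D(fx)$, $\eps_{fx}$ and
$[g]_{fx}$ for all $f$ and $g$.

Factor $fm=ne_r$ and $gfm=n'e_s$, with $n,n'\in\M$ and $r,s\in\Quot(Z)$. These
factorizations depend only on $f$, $g$ and $m$. The diagonal fill-in gives
$s\le r$ and $gn=n'\pi_{rs}$. Put $z=e_re$, so that $fx=nz$. By (b),
$D(fx)=D(z)$ and $\eps_{fx}=n\eps_z$. By (a) and (b),
\[
[g]_{fx}=[g]_{nz}[n]_z=[gn]_z=[n'\pi_{rs}]_z
=[n']_{\pi_{rs}z}[\pi_{rs}]_z=[\pi_{rs}]_z .
\]
The data $D(z)$, $\eps_z$ and $[\pi_{rs}]_z$ are part of the type.
\end{proof}

Let $J(X)$ be a set of representatives of the $\sim$-classes, chosen by a global
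well-ordering. Put
\[
SX=\coprod_{x\in J(X)}D(x),\qquad
\eps_X=(\eps_x)_{x\in J(X)}\colon SX\to X .
\]
For $f\colon X\to Y$, let $Sf$ send the summand indexed by $x$, via $[f]_x$, to
the summand indexed by the representative of $fx$. The data $D(x)$, $\eps_x$,
$[f]_x$ and the class of $fx$ depend only on the class of $x$. So (a) shows that
$S$ is a functor and that $\eps$ is natural. Every element $x$ of $X$ factors
through $\eps_x$, which is one of the components of $\eps_X$. This proves
Theorem~\ref{B}. \qed

\section{Functorial factorizations}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorem~\ref{B} to the class $\C$ in the tame category $\K^\to$. For each
$f\colon X\to Y$ we obtain a coproduct $Sf$ of members of $\C$, and a square
$Sf\to f$ that is natural in $f$. We can now run the small object argument as
in \cite{Ch}.

Pushing out $Sf$ along the domain component of this square gives a functorial
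factorization $X\to X_1\xrightarrow{f_1}Y$ of $f$. Its first factor is a
pushout of a coproduct of members of $\C$, and so is $\C$-cellular. Apply the
same construction to $f_1$ and continue, taking colimits at limit ordinals. We
obtain functorial factorizations $X\to X_i\xrightarrow{f_i}Y$ for
$i\le\lambda$, with $\C$-cellular first factors.

Let $(u,v)\colon c\to f_\lambda$ be a square, where $c\colon A\to B$ is in
$\C$. Since $A$ is $\lambda$-small, $u$ lifts to some $u'\colon A\to X_i$ with
$i<\lambda$. The square $(u',v)\colon c\to f_i$ factors through $Sf_i\to f_i$.
This gives $d\colon B\to X_{i+1}$ such that $f_{i+1}d=v$ and $dc$ is the
composite of $u'$ with $X_i\to X_{i+1}$. The composite of $d$ with
$X_{i+1}\to X_\lambda$ solves the lifting problem. Hence
$f_\lambda\in\C^\square$.

Finally, a morphism $f$ with the left lifting property with respect to
$\C^\square$ is a retract of $X\to X_\lambda$, and so lies in $\cof(\C)$.
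\end{proof}

\begin{cor}\label{model}
Let $(\cL,\cR)$ be a weak factorization system on a tame category. Suppose that
$\cR=\I^\square$ for some class $\I$ whose domains are $\lambda$-small relative
to $\cL$. Then $(\cL,\cR)$ has a functorial factorization.

In particular, every model structure on a tame category that is
class-cofibrantly or class-fibrantly generated, in the sense of
\cite[Definition 1.3]{Ch}, has functorial factorizations.
\end{cor}

\begin{proof}
Let $f=rl$ with $l\in\cL$ and $r\in\cR$. By the lifting property, every square
from a member of $\cL$ to $f$ factors through $(\id,r)\colon l\to f$. So $\cL$
is cone-coreflective. Run the preceding construction with $\C=\cL$. The left
factors lie in $\cL$. The lifting argument applies to every
$c\in\I\subseteq\cL$, so $f_\lambda\in\I^\square=\cR$.

Both weak factorization systems of a class-cofibrantly generated model category
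satisfy the hypothesis, by definition. The class-fibrantly generated case
follows because tameness is self-dual.
\end{proof}

\section{An obstruction to functoriality}

\begin{lemma}\label{obs}
Let $U\colon\K\to\K'$ be a pushout-preserving functor between finitely
cocomplete categories. Let $Q\colon\K\to\K$ be a functor such that every $UQX$
is projective, and let $\eps\colon Q\to\Id$ be natural. Fix $b\in\K$. Then there
is a function $\tau$, from the class of morphisms with codomain $b$ to a
\emph{set}, with the following property. If $x\colon a\to b$ and
$x'\colon a'\to b$ satisfy $\tau(x)=\tau(x')$, then $U(x'\eps_{a'})$ equalizes
the cokernel pair of $Ux$.
\end{lemma}

\begin{proof}
Given $x$, let $i_1,i_2\colon b\to X$ be its cokernel pair. Then $Ui_1,Ui_2$ is
the cokernel pair of $Ux$, so
\[
\pi=(Ui_1,Ui_2)\colon Ub\amalg Ub\to UX
\]
is a regular epimorphism. Choose $\ell\colon UQX\to Ub\amalg Ub$ with
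$\pi\ell=U\eps_X$. Put $g_k=\ell\circ UQi_k$ for $k=1,2$, and
\[
\tau(x)=(g_1,g_2)\in\K'(UQb,\,Ub\amalg Ub)^2 .
\]
This set does not depend on $x$. Since $i_1x=i_2x$ and $\eps$ is natural,
\[
g_1\circ UQx=g_2\circ UQx,\qquad \pi g_k=U(i_k\eps_b).
\]
Suppose that $\tau(x')=\tau(x)$. The first equation, applied to $x'$, gives
$g_1\circ UQx'=g_2\circ UQx'$. Compose with the morphism $\pi$ belonging to $x$
and use $\eps_b\circ Qx'=x'\eps_{a'}$. We get
$U(i_1x'\eps_{a'})=U(i_2x'\eps_{a'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1)$\Rightarrow$(2) follows from Lemma~\ref{tame} and Theorem~\ref{A}.

(2)$\Rightarrow$(3). Let $\C$ be the class of morphisms $0\to P$ with $P$
projective. Their domain is finitely presentable. A square from $0\to P$ to
$f\colon X\to Y$ is just a morphism $P\to Y$. All such morphisms factor through
one fixed regular epimorphism $P_Y\to Y$ with $P_Y$ projective. So $\C$ is
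cone-coreflective. Factor $0\to Y$ functorially as $0\to QY\to Y$. Regular
epimorphisms lie in $\C^\square$, so $QY$ is projective. Also $P_Y\to Y$ factors
through $QY\to Y$, which is therefore an epimorphism.

(3)$\Rightarrow$(1). Apply Lemma~\ref{obs} with $U=\Id$. Let $x,x'$ be
monomorphisms into $b$ with $\tau(x)=\tau(x')$. As $\eps_{a'}$ is epic, $x'$
equalizes the cokernel pair of $x$. As $x$ is regular, it is the equalizer of
that pair, so $x'$ factors through $x$. By symmetry, $x$ and $x'$ represent the
same subobject. Since $\tau$ takes values in a set, $b$ has only a set of
subobjects.
\end{proof}

\begin{example}
Let $\cP(\D)$ be the category of small presheaves of sets on a category $\D$.
Its colimits, and those limits which exist, are computed objectwise. Its
monomorphisms are regular, and every object is a regular quotient of a coproduct
of representables. So Theorem~\ref{C} applies whenever $\cP(\D)$ is complete,
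for instance when $\D$ is complete \cite[Remark 2.5]{CR1}.

Let $\D$ be the ordered class of ordinals with a top element added. The
representables form a proper class of subobjects of the terminal presheaf. So
the weak factorization system on $\cP(\D)$ whose right class consists of the
epimorphisms has no functorial factorization.
\end{example}

\section{Small functors: proof of Theorem D}

We shall use the following observation. Suppose that a presheaf of sets $F$ is
generated by a set of elements $\xi_i\in F(b_i)$, as every small presheaf is.
Then a subpresheaf $G\subseteq F$ is determined by the sieves
\begin{equation}\label{sieve}
\{x\colon a\to b_i \mid F(x)\xi_i\in G(a)\}.
\end{equation}
In a weakly well-powered category, each object has only a set of sieves. In that
case $F$ has only a set of subpresheaves.

Write $yb=\A(-,b)$. The category $\sP(\A)$ is class-locally finitely
presentable, with objectwise colimits \cite[Example 2.2]{CR2}. Its two weak
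factorization systems are generated by the classes
\[
\{yb\times\partial\Delta^n\to yb\times\Delta^n\}
\qquad\text{and}\qquad
\{yb\times\Lambda^n_k\to yb\times\Delta^n\}.
\]
Both are cone-coreflective and have finitely presentable domains
\cite[\S3]{CD}.

For $F\in\sP(\A)$, let $F_n$ be the presheaf $a\mapsto F(a)_n$ on $\A_0$. This
presheaf is small. Indeed, $F$ is a coequalizer of coproducts of functors
$yb\times W$ with $W\in\sSet$, and $(yb)_n\cong\A_0(-,b^{\Delta^n})$.

\subsection*{Sufficiency}
Suppose that $\A_0$ is weakly well-powered. The functor $F\mapsto F(a)_n$ is
represented by $ya\times\Delta^n$, so monomorphisms in $\sP(\A)$ are objectwise
injective. A subobject $G$ of $F$ is therefore determined by the subpresheaves
$G_n\subseteq F_n$ for $n\ge0$. By the observation above, $\sP(\A)$ is
well-powered. Theorem~\ref{A} now gives both functorial factorizations.

\subsection*{Necessity}
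Let $Q$ be an endofunctor of $\sP(\A)$ with cofibrant values, and let
$\eps\colon Q\to\Id$ be natural. The functor
\[
U\colon\sP(\A)\to\cP(\A_0),\qquad UF=F_0,
\]
preserves colimits. It sends $yb\times\partial\Delta^n\to yb\times\Delta^n$ to
an isomorphism if $n\ge1$, and to $\emptyset\to\A_0(-,b)$ if $n=0$. Cofibrant
objects are retracts of cell complexes, so $U$ sends them to retracts of
coproducts of representables. These are projective, so Lemma~\ref{obs} applies.

In $\Set$, the two maps of the cokernel pair of a function agree exactly on its
image. Apply the lemma to the morphisms $yx\colon ya\to yb$ and evaluate its
conclusion at $a'$. For each $b\in\A$ we get a function $\tau$, from the
morphisms of $\A_0$ with codomain $b$ to a set, with the following property:
\begin{quote}
$(\dagger)$ Let $x\colon a\to b$ and $x'\colon a'\to b$ satisfy
$\tau(x)=\tau(x')$. Then $x'h$ factors through $x$ for every vertex $h$ in the
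image of $\eps\colon Q(ya')(a')\to\A(a',a')$.
\end{quote}
If functorial factorizations exist, we can choose $Q$ so that the components of
$\eps$ are trivial fibrations. These are objectwise surjective, so we may take
$h=\id$ in $(\dagger)$. Then morphisms with the same value of $\tau$ factor
through each other, and $\A_0$ is weakly well-powered.

\subsection*{The cases $\A=\sSet$ and $\A=\sSet^\op$}
Now suppose only that the components of $\eps$ are weak equivalences. They are
objectwise surjective on $\pi_0$, so in $(\dagger)$ we can choose $h$ in the
connected component of the identity. Such an $h$ induces the identity on the
homology of the simplicial set $a'$.

We follow the idea of Freyd's proof that homotopy is not concrete \cite{Fr}. Fix
a prime $p$. For an abelian group $G$, put $p^0G=G$ and
$p^{\alpha+1}G=p(p^\alpha G)$, and take intersections at limit ordinals. Every
homomorphism $G\to G'$ maps $p^\alpha G$ into $p^\alpha G'$. For every ordinal
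$\alpha$ there is an abelian group $G_\alpha$ such that $p^\alpha G_\alpha$ is
cyclic of order $p$, namely a generalized Pr\"ufer group \cite[\S81]{Fu}. Let
$g_\alpha$ generate this subgroup. If $\alpha<\beta$, then
$p^\beta G_\alpha=0$. Hence
\begin{equation}\label{height}
\varphi(g_\beta)=0\quad\text{for all $\alpha<\beta$ and all homomorphisms }
\varphi\colon G_\beta\to G_\alpha .
\end{equation}
Let $BG$ be the nerve of $G$, so that $H_1(BG)\cong G$ naturally.

Let $\A=\sSet$. Take $b=B(\mathbb Q/\mathbb Z)$ and $x_\alpha=B\chi_\alpha$,
where $\chi_\alpha\colon G_\alpha\to\mathbb Q/\mathbb Z$ is a homomorphism with
$\chi_\alpha(g_\alpha)\ne0$. Since $\tau$ takes values in a set, there are
$\alpha<\beta$ with $\tau(x_\alpha)=\tau(x_\beta)$. By $(\dagger)$ with
$x=x_\alpha$ and $x'=x_\beta$, we have $x_\beta h=x_\alpha k$ for some
$k\colon BG_\beta\to BG_\alpha$. Applying $H_1$ gives
$\chi_\beta=\chi_\alpha k_*$. Then $\chi_\beta(g_\beta)=0$ by \eqref{height}, a
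contradiction.

Let $\A=\sSet^\op$. Take $b=B\mathbb Z$, and let
$x_\alpha\colon B\mathbb Z\to BG_\alpha$ be the map of simplicial sets induced
by $1\mapsto g_\alpha$. Again choose $\alpha<\beta$ with
$\tau(x_\alpha)=\tau(x_\beta)$. By $(\dagger)$ with $x=x_\beta$ and
$x'=x_\alpha$, we have $hx_\alpha=kx_\beta$ in $\sSet$ for some
$k\colon BG_\beta\to BG_\alpha$. Applying $H_1$ gives
$g_\alpha=k_*(g_\beta)=0$, a contradiction. This proves Theorem~\ref{D}. \qed

\begin{cor}
The homotopy and $n$-excisive model structures of \cite{BCR} on small functors
$\sSet\to\sSet$ do not have functorial factorizations.
\end{cor}

\begin{proof}
They have the same cofibrations as the projective structure, and hence the same
trivial fibrations. A functorial factorization would give a functor $Q$ as in
Theorem~\ref{D}.
\end{proof}

By contrast, the projective model structure on small functors $\Set\to\sSet$,
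with $\Set$ discretely enriched, does have functorial factorizations. Indeed,
$\Set^\op$ is weakly well-powered: up to mutual factorization, a function with a
given domain is determined by its kernel relation and by whether its codomain is
empty.

\section{Further applications}\label{apps}

A class $\C$ of objects is \emph{precovering} if every object $X$ admits a
morphism $c\to X$ with $c\in\C$ through which all such morphisms factor. Such a
morphism is a \emph{precover}. \emph{Preenveloping} classes and
\emph{preenvelopes} are defined dually. Theorem~\ref{B} and its dual give the
following at once.

\begin{cor}\label{precover}
In a tame category, every precovering class closed under coproducts has
functorial precovers, and every preenveloping class closed under products has
functorial preenvelopes.
\end{cor}

This applies to all locally presentable categories, and in particular to all
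module categories. A projective class in the sense of \cite{CH} is precovering
and closed under coproducts, and taking precovers of successive kernels gives
resolutions. So the hypothesis ``$\cP$-resolutions can be chosen functorially''
in \cite[Theorem 2.2(B)]{CH} is redundant in every well-powered bicomplete
abelian category.

\begin{cor}\label{abelian}
A bicomplete abelian category with enough projectives has functorial projective
resolutions if and only if it is well-powered. The same holds for injectives.
\end{cor}

\begin{proof}
Sufficiency follows from Corollary~\ref{precover}. For necessity, use the proof
of (3)$\Rightarrow$(1) in Theorem~\ref{C}, which needs only finite colimits and
the regularity of monomorphisms. The injective case is dual, since subobjects
and quotients correspond bijectively.
\end{proof}

\begin{cor}
The category of condensed abelian groups, with no cardinal cutoff, has
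functorial projective resolutions.
\end{cor}

\begin{proof}
We use the following facts from \cite[Lecture II and its appendix]{Sch}. The
category is abelian and bicomplete, and has enough projectives. Its objects may
be regarded as presheaves on extremally disconnected compact Hausdorff spaces,
with kernels computed objectwise. The underlying presheaf of sets of each object
is left Kan extended from a small subcategory, and so is small.

Extremally disconnected spaces are projective among compact Hausdorff spaces.
So two maps $T\to S$ and $T'\to S$ of such spaces with the same image factor
through each other. Their category is therefore weakly well-powered. By the
observation at \eqref{sieve}, the category of condensed abelian groups is
well-powered. Apply Corollary~\ref{abelian}.
\end{proof}

\begin{cor}
Every class-fibrantly generated model structure on pro-simplicial sets has
functorial factorizations.
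\end{cor}

\begin{proof}
Put $\D=\sSet^\op$. This category is bicomplete and well-powered, and has
(regular epi, mono) factorizations. The category of pro-simplicial sets is
$\Ind(\D)^\op$, and $\Ind(\D)$ is class-locally finitely presentable by
\cite[Remark 2.3(2) and Theorem 2.4]{CR1}. By Lemma~\ref{tame} and
Corollary~\ref{model}, it suffices to show that $\Ind(\D)$ is well-powered.

The objects of $\Ind(\D)$ are small filtered colimits of representable
presheaves, so they take coequalizers to equalizers. Monomorphisms are
objectwise injective, by the Yoneda lemma. Let $G\subseteq F$ be a subobject and
let $\xi\in F(b)$. Factor $x\colon a\to b$ as
$a\xrightarrow{e}a'\xrightarrow{m}b$, where $m$ is monic and $e$ is the
coequalizer of a pair $u,v$.

Suppose that $F(x)\xi\in G(a)$. The maps $G(u)$ and $G(v)$ agree on this
element, so it equals $F(e)\zeta$ for some $\zeta\in G(a')$. Since $F(e)$ is
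injective, $F(m)\xi=\zeta\in G(a')$. Thus each sieve \eqref{sieve} is determined
by the subobjects it contains. As $\D$ is well-powered, $F$ has only a set of
subobjects.
\end{proof}

By \cite{Ch}, this covers Isaksen's model structure \cite{Is}. It also covers
the strict model structure, for which the result is due to Barnea and Schlank
\cite{BS}.

\section{Boundedness without functoriality}\label{bdd}

Let $\K$ be class-locally $\lambda$-presentable, and let $\C$ be a
cone-coreflective class of morphisms between $\lambda$-presentable objects. The
class $\C$ is \emph{$\lambda$-bounded} if every morphism between
$\lambda$-presentable objects has a $(\cof(\C),\C^\square)$ factorization with
$\lambda$-presentable middle object. Chorny and Rosick\'y ask whether $\C$ is
then $\mu$-bounded whenever $\lambda\vartriangleleft\mu$, where
$\vartriangleleft$ is the sharp inequality of regular cardinals \cite[2.12]{AR}.
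They note that this holds if the factorization is functorial
\cite[Remark 4.8(4)]{CR1}. Since functoriality can fail, it is useful that the
answer is positive without it.

\begin{prop}
If $\C$ is $\lambda$-bounded and $\lambda\vartriangleleft\mu$, then $\C$ is
$\mu$-bounded.
\end{prop}

\begin{proof}
Let $f\colon X\to Y$ be a morphism between $\mu$-presentable objects. By
\cite[Remarks 2.8 and 3.8(2)]{CR1}, $f$ is a retract in $\K^\to$ of a
$\lambda$-directed colimit of fewer than $\mu$ morphisms $h_i$ between
$\lambda$-presentable objects. Members of $\C$ are $\lambda$-presentable in
$\K^\to$. So every square from a member of $\C$ to $f$ factors through one of
the resulting squares $h_i\to f$.

Factor $h_i=r_il_i$ with $l_i\in\cof(\C)$, $r_i\in\C^\square$ and
$\lambda$-presentable middle object. By lifting against $r_i$, every square from
a member of $\C$ to $f$ factors through one of the composites
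$l_i\to h_i\to f$. Use $\coprod_il_i\to f$ in place of $Sf\to f$ in the proof of
Theorem~\ref{A}. This gives a factorization $X\to X_1\to Y$ with first factor in
$\cof(\C)$ and with $X_1$ $\mu$-presentable.

Repeat this $\lambda$ times, making new choices at each step and taking colimits
at limit ordinals. Since $\lambda<\mu$, every $X_j$ with $j\le\lambda$ is
$\mu$-presentable. The morphism $X\to X_\lambda$ lies in $\cof(\C)$. The lifting
argument in the proof of Theorem~\ref{A} shows that $X_\lambda\to Y$ lies in
$\C^\square$.
\end{proof}

\begin{thebibliography}{BCR}

\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and
Accessible Categories}, Cambridge Univ. Press, 1994.

\bibitem[BS]{BS} I. Barnea and T. M. Schlank, \emph{A new model for
pro-categories}, J. Pure Appl. Algebra 219 (2015); arXiv:1406.6229.

\bibitem[BR]{BR} T. Barthel and E. Riehl, \emph{On the construction of
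functorial factorizations for model categories}, Algebr. Geom. Topol. 13 (2013),
1089--1124.

\bibitem[BCR]{BCR} G. Biedermann, B. Chorny and O. R\"ondigs, \emph{Calculus of
functors and model categories}, Adv. Math. 214 (2007); arXiv:math/0601221.

\bibitem[Bo]{Bo} F. Borceux, \emph{Handbook of Categorical Algebra 1}, Cambridge
Univ. Press, 1994.

\bibitem[Ch]{Ch} B. Chorny, \emph{A generalization of Quillen's small object
argument}, J. Pure Appl. Algebra 204 (2006); arXiv:math/0401424.

\bibitem[CD]{CD} B. Chorny and W. G. Dwyer, \emph{Homotopy theory of small
diagrams over large categories}, Forum Math. 21 (2009); arXiv:math/0607117.

\bibitem[CR1]{CR1} B. Chorny and J. Rosick\'y, \emph{Class-locally presentable
and class-accessible categories}, J. Pure Appl. Algebra 216 (2012), 2113--2125.
Numbering follows the version of December 27, 2011.

\bibitem[CR2]{CR2} B. Chorny and J. Rosick\'y, \emph{Class-combinatorial model
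categories}, Homology Homotopy Appl. 14 (2012); arXiv:1110.4252.

\bibitem[CH]{CH} J. D. Christensen and M. Hovey, \emph{Quillen model structures
for relative homological algebra}, Math. Proc. Cambridge Philos. Soc. 133
(2002), 261--293.

\bibitem[DF]{DF} E. Dror Farjoun, \emph{Homotopy theories for diagrams of
spaces}, Proc. Amer. Math. Soc. 101 (1987), 181--189.

\bibitem[Fr]{Fr} P. Freyd, \emph{Homotopy is not concrete}, in: The Steenrod
Algebra and its Applications, Lecture Notes in Math. 168, Springer, 1970,
25--34.

\bibitem[Fu]{Fu} L. Fuchs, \emph{Infinite Abelian Groups II}, Academic Press,
1973.

\bibitem[Ga]{Ga} R. Garner, \emph{Understanding the small object argument},
Appl. Categ. Structures 17 (2009), 247--285.

\bibitem[HT]{HT} C. S. Hardin and A. D. Taylor, \emph{A peculiar connection
between the axiom of choice and predicting the future}, Amer. Math. Monthly 115
(2008), 91--96.

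\bibitem[Is]{Is} D. C. Isaksen, \emph{A model structure on the category of
pro-simplicial sets}, Trans. Amer. Math. Soc. 353 (2001); arXiv:math/0106152.

\bibitem[Sch]{Sch} P. Scholze, \emph{Lectures on Condensed Mathematics} (joint
work with D. Clausen), arXiv:2605.03658.

\end{thebibliography}
\end{document}
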